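\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fuglede's conjecture for unions of two and three unit cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fuglede's conjecture for unions of two non-overlapping unit cubes in arbitrary position in $\R^d$, for every $d$, and for unions of three such cubes when $d\le4$. Chen, Fan, Kolountzakis and Lai had obtained the first result for parallel cubes and the second for $d\le 2$. For three axis-parallel cubes we show that every weak tile is a tile if and only if $d\le4$: in $\R^5$ there is a union of three cubes which is a weak tile but is neither a tile nor a spectral set.
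\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A bounded measurable set $\Om\subset\R^d$ of positive measure is \textbf{spectral} if $L^2(\Om)$ has an orthogonal basis of the form $\{e^{2\pi i\la\cdot x}\}_{\la\in\La}$; the set $\La$ is then a \textbf{spectrum}. It is a \textbf{tile} if its translates by some countable set $T$, a \textbf{tiling set}, partition $\R^d$ up to measure zero.

Fuglede \cite{Fu} conjectured that the two properties are equivalent. Both implications fail for $d\ge3$ \cite{Tao,KM1,KM2,FMM}, and Zhang \cite{Zh} recently gave counterexamples for $d=2$. These sets can be taken to be finite unions of unit cubes. In the positive direction, the conjecture holds for convex bodies \cite{LM} and for unions of two or three intervals \cite{La,Shi}, and Bell \cite{Be} has shown that spectral unions of four intervals tile.

The proof for convex bodies introduced a third notion. The set $\Om$ is a \textbf{weak tile} if some non-negative, locally finite measure $\nu$ satisfies
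\[
\one_\Om*\nu=1\quad\text{a.e.},\qquad \nu(\{0\})=1 .
\]
Tiles are weak tiles, and by a theorem of Lev and Matolcsi \cite{LM} so are spectral sets. Kiss, Londner, Matolcsi and Somlai \cite{KLMS} found a ``lonely'' weak tile, one that has neither of the other two properties.

Chen, Fan, Kolountzakis and Lai \cite{CFKL} compared the three notions for unions of a few unit cubes. They proved that the notions coincide for two axis-parallel cubes in $\R^d$ and for three axis-parallel cubes when $d\le2$, and that Fuglede's conjecture holds for two or three unit squares in arbitrary position in the plane. The case of two non-parallel cubes was left open for every $d\ge3$ \cite[Remark~1.9]{CFKL}.

\subsection{Main Results.}
Let $Q_d=(0,1)^d$. A \textbf{unit cube} is any isometric image of $Q_d$, and its \textbf{directions} are the unit vectors along its edges, taken up to sign. Cubes with the same directions are \textbf{parallel}. The cubes making up a union are always assumed to be non-overlapping, that is, disjoint up to measure zero.

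\begin{theorem}\label{th-main}
Let $\Om\subset\R^d$ be a union of $n$ unit cubes in arbitrary position. Suppose that $n=2$, or that $n=3$ and $d\le4$. Then $\Om$ is spectral if and only if it is a tile.
\end{theorem}

This follows from the more precise results below. As in \cite{CFKL}, put $\Z^*=\Z\setminus\{0\}$ and
\[
\cL=\{x\in\R^d:\ x_i\in\Z^*\text{ for some }i\}.
\]
This is the zero set of $\widehat{\one}_{Q_d}$.

\medskip
\noindent\textbf{(i) Axis-parallel cubes.} For $\Om=\{0,a,b\}+Q_d$ consider the conditions
\begin{gather}
ka+\ell b\in\cL\quad\text{for all integers }k\not\equiv\ell\pmod 3,\tag{K}\label{K}\\
(a_i,b_i)\in\Z^2\setminus\{(0,0)\}\quad\text{for some }i.\tag{I}\label{I}
\end{gather}

\begin{theorem}\label{th-four}
Let $d\le4$ and $\Om=\{0,a,b\}+Q_d$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Om$ is a weak tile.
\item $\Om$ is a tile.
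\item $\Om$ is spectral.
\item Conditions \eqref{K} and \eqref{I} hold.
\end{enumerate}
\end{theorem}

The proof for $d=2$ in \cite{CFKL} starts from the fact that \eqref{I} follows from Keller's condition $a,b,a-b\in\cL$. For $d\ge3$ even the stronger condition \eqref{K} does not imply \eqref{I}, and the main task is to obtain \eqref{I} in another way. The bound $d\le4$ is sharp.

\begin{theorem}\label{th-lonely}
Let $d\ge5$ and
\[
a=(\tfrac12,\tfrac12,-1,-1,\tfrac12,0,\dots,0),\qquad b=(1,1,-\tfrac12,-\tfrac12,-\tfrac12,0,\dots,0).
\]
Then $\{0,a,b\}+Q_d$ is a weak tile, but it is neither a tile nor spectral.
\end{theorem}

By \cite[Theorem~1.4]{CFKL}, three is therefore the least number of parallel cubes in a lonely weak tile. Although (1) is no longer equivalent to the other conditions when $d\ge5$, those remain equivalent outside an explicit exceptional class.

\begin{theorem}\label{th-all}
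Let $d\ge1$ and $\Om=\{0,a,b\}+Q_d$. Assume that \eqref{I} holds, or that $ka+\ell b\notin\cL$ for some $(k,\ell)\in\Z^2\setminus\{(0,0)\}$. Then conditions \textup{(2)}, \textup{(3)} and \textup{(4)} of Theorem~\ref{th-four} are equivalent.
\end{theorem}

\begin{remark}
We do not settle Fuglede's conjecture for three parallel cubes when $d\ge5$, \eqref{I} fails, and every non-trivial integer combination of $a$ and $b$ lies in $\cL$. Such pairs exist from dimension four on, for example $a=(\frac12,1,\frac12,\frac13)$ and $b=(1,\frac12,-\frac12,\frac53)$. They are related to Robinson's multiple lattice tilings \cite{Ro}, and to a question of Lee, Pfander and Walnut \cite{LPW} on cube tilings contained in a prescribed lattice.
\end{remark}

\noindent\textbf{(ii) Non-axis-parallel cubes.} Given two unit cubes, we can choose coordinates in which the first is $Q_d$ and their common directions are those of the first $m$ axes, where $0\le m\le d$. The second cube is then $(Q_m+a)\times P$, where $a\in\R^m$ and $P$ is a unit cube in $\R^{d-m}$.

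\begin{theorem}\label{th-two}
With this notation let $\Om=Q_d\cup\bigl((Q_m+a)\times P\bigr)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Om$ is a tile.
\item $\Om$ is spectral.
\item Some coordinate of $a$ is in $\Z^*$, and $Q_{d-m}$ and $P$ have a common tiling set.
\end{enumerate}
If $d\le8$, these conditions force the two cubes to be parallel.
\end{theorem}

We do not know whether two non-parallel unit cubes can share a tiling set in high dimension. The equivalence does not depend on the answer.

\begin{theorem}\label{th-parallel}
Let $d\le7$. If a union of three unit cubes in $\R^d$ is a tile or is spectral, then the cubes are parallel.
\end{theorem}

\begin{remark}
Theorem~\ref{th-parallel} fails for four cubes in $\R^3$. The lattice $\cJ$ generated by $(2,0)$ and $(\sqrt3,1)$ is a tiling set of $R=(0,2)\times(0,1)$. It is also a tiling set of the image $R'$ of $R$ under the reflection exchanging the two generators. Hence $R\times(0,1)\cup R'\times(1,2)$ tiles with $\cJ\times2\Z$.
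\end{remark}

Section~\ref{S2} extends Keller's criterion and collects the general tools. Section~\ref{S3} gives necessary conditions and a sufficient condition for three parallel cubes. Theorem~\ref{th-four} is proved in Section~\ref{S4}, and Theorems~\ref{th-all} and~\ref{th-lonely} in Section~\ref{S5}. Section~\ref{S6} treats non-parallel cubes and completes the proof of Theorem~\ref{th-main}.

\section{Keller's criterion for generalized boxes}\label{S2}

\subsection{Known results.} We write $\e(t)=e^{2\pi it}$ and $\omega=\e(1/3)$, and $\delta_T$ is the counting measure of $T$. We use three published results about cubes and spectra.

\begin{enumerate}[label=(F\arabic*)]
\item A set is a tiling set of a unit cube if and only if it is a spectrum of that cube \cite{IP,LRW}.
\item Every sequence of spectra of $\Om$ has a subsequence that converges weakly, and the limit is a spectrum of $\Om$ \cite[Section~3.3]{GL20}. Weak convergence $\La_j\to\La$ means that for all $\varepsilon,R>0$ and all large $j$, each point of either set in the ball $B(0,R)$ is within $\varepsilon$ of the other set.
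\item If $1\le d\le7$, every tiling set of $Q_d$ contains two points whose difference is a standard basis vector. This is due to Perron \cite{Pe} for $d\le6$ and to Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} for $d=7$.
\end{enumerate}

\subsection{Boxes.} The first lemma is a version for measures of Keller's device of shifting columns \cite{Ke}. For ordinary cube tilings, the freedom to replace intervals by other sets is used systematically by Kisielewicz and Przes{\l}awski \cite{KP1}.

\begin{lemma}\label{lem-product}
Let $\rho\ge0$ be a locally finite measure with $\one_{Q_d}*\rho=1$ a.e. Let $h_1,\dots,h_d:\R\to\mathbb C$ be bounded Borel functions of bounded support such that $\sum_{n\in\Z}h_i(s+n)=c_i$ for all $s$. Then
\[
\int\prod_{i=1}^d h_i(x_i)\,d\rho(x)=\prod_{i=1}^d c_i .
\]
\end{lemma}

\begin{proof}
We have $\rho(x+[0,1)^d)=1$ for a.e.\ $x$. Approaching an arbitrary $x$ from below in every coordinate and using dominated convergence, we get this for all $x$. So the formula holds when each $h_i$ is the indicator of an interval $[s,s+1)$.

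We replace these indicators by general functions one at a time. At step $j$, fix the $h_i$ with $i\ne j$, and for bounded Borel sets $E\subset\R$ put
\[
\mu(E)=\int\one_E(x_j)\prod_{i\ne j}h_i(x_i)\,d\rho(x).
\]
By the previous step, $\mu([s,s+1))=\prod_{i\ne j}c_i$ for all $s$. Subtracting two such identities gives $\mu([s,t))=\mu([s+1,t+1))$, so $\mu$ is $1$-periodic. Hence $\int h_j\,d\mu=c_j\,\mu([0,1))$, as required.
\end{proof}

A \textbf{transversal} is a bounded Borel subset of $\R$ that meets every coset of $\Z$ exactly once. A \textbf{box} is a product $Z=Z_1\times\dots\times Z_d$ of transversals. By Lemma~\ref{lem-product},
\begin{equation}\label{eq-box}
\rho(Z)=1\quad\text{for every box }Z.
\end{equation}
The difference of two points of a box is never in $\cL$. Conversely, a finite subset of $\R$ with no difference in $\Z^*$ lies in the interior of a transversal: take small neighbourhoods of its points and complete them with a subset of $[0,1)$. Thus, if $x-y\notin\cL$, some box has both $x$ and $y$ in its interior.

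In particular \eqref{eq-box} contains Keller's theorem, that distinct points of a tiling set of $Q_d$ differ by an element of $\cL$. It also contains the weak version \cite[Theorem~1.2]{CFKL}.

The next lemma is close to the chessboard theorem of \cite{KP2} when the non-zero coordinates of $g$ lie in $\frac12+\Z$.

\begin{lemma}\label{lem-phase}
Let $T$ be a tiling set of $Q_d$. Then $T\setminus\cL\neq\varnothing$. If $g\in\R^d\setminus\cL$ and $\e(g\cdot t)$ is constant for $t\in T\setminus\cL$, then $g_it_i=0$ for all $t\in T\setminus\cL$ and all $i$.
\end{lemma}

\begin{proof}
A box containing $0$ contains a point of $T$, and this point is not in $\cL$.

Let $N=\{i:g_i\ne0\}$. Choose $t^*\in T\setminus\cL$ for which $S=\{i\in N:t_i^*\ne0\}$ is maximal, and suppose that $S\ne\varnothing$. For $i\in S$ we have $g_i,t_i^*\notin\Z$. There is a finitely supported sequence $p_i(n)\ge0$ with
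\[
p_i(0)>0,\qquad\sum_np_i(n)\,\e(ng_i)=0 .
\]
Indeed, for rational $g_i$ take constant weights over a period. For irrational $g_i$, the number $-\frac12$ is a finite convex combination of the $\e(ng_i)$, and we add $\frac12$ to the weight at $0$.

For $i\in S$ define $h_i(t_i^*+n)=p_i(n)\,\e\bigl(g_i(t_i^*+n)\bigr)$, and $h_i=0$ outside $t_i^*+\Z$. For $i\notin S$ let $h_i$ be the indicator of a transversal containing $0$ and $t_i^*$. Lemma~\ref{lem-product} gives
\[
\sum_{t\in T}\prod_ih_i(t_i)=0 .
\]
If $t$ contributes a non-zero term, then $t\notin\cL$ and $t_i\ne0$ for $i\in S$. By maximality, $t_i=0$ for $i\in N\setminus S$. The term is therefore a positive multiple of $\e(g\cdot t)$. So all non-zero terms have the same argument, and $t^*$ contributes one of them. This is a contradiction.
\end{proof}

\subsection{Splitting and lifting of spectra.} Let $\Om$ be a union of unit cubes $C_1,\dots,C_n$, and write $z_k=\widehat\one_{C_k}$. If $\La$ is a spectrum of $\Om$, Parseval's identity for an exponential restricted to $C_k$ reads
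\begin{equation}\label{eq-parseval}
\sum_{\la\in\La}|z_k(\la-x)|^2=n\qquad(x\in\R^d).
\end{equation}
For a set of frequencies that is orthogonal on $C_k$, the corresponding sum is at most $1$ by Bessel's inequality. It equals $1$ for all $x$ exactly when the set is a spectrum of $C_k$.

\begin{lemma}\label{lem-split}
Let $n\in\{2,3\}$ and let $\La\ni0$ be a spectrum of $\Om$. Suppose that there are vectors $\alpha_1=0,\alpha_2,\dots,\alpha_n$ with
\begin{equation}\label{eq-phases}
z_k(\xi)=\e(-\alpha_k\cdot\xi)\,z_1(\xi)\qquad(\xi\in\La-\La,\ 1\le k\le n).
\end{equation}
Then $C_1,\dots,C_n$ have a common tiling set $\La_1$ such that $\e(\alpha_k\cdot\la)=\e\bigl(\frac{k-1}n\bigr)$ for all $k$ and all $\la\in\La_1$ with $z_1(\la)\ne0$.
\end{lemma}

\begin{proof}
Consider the homomorphism $c(\xi)=(\e(\alpha_k\cdot\xi))_{k\le n}$ into the $n$-torus, and let $\theta=(\e(\frac{k-1}n))_{k\le n}$. Since $n\le3$, the entries of $c(\xi)$ sum to zero only if $c(\xi)=\theta^{\pm1}$. Hence for each non-zero $\xi\in\La-\La$, either $c(\xi)=\theta^{\pm1}$ or all the $z_k(\xi)$ vanish.

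Choose a set $R$ of representatives of the cosets of $\langle\theta\rangle$, containing the identity. Split $\La$ into the sets $\La_j=\{\la\in\La:c(\la)\in\theta^jR\}$, $0\le j<n$. Each $\La_j$ is orthogonal on each $C_k$. By \eqref{eq-parseval} all $n$ Bessel inequalities are equalities. So $\La_1$ is a spectrum of each $C_k$, and a tiling set by (F1).

Finally let $\la\in\La_1$ and $z_1(\la)\ne0$. Since $0\in\La_0$, we have $\la\neq0$, and so $c(\la)\in\langle\theta\rangle\cap\theta R=\{\theta\}$.
\end{proof}

\begin{lemma}\label{lem-lift}
Let $K_1,\dots,K_n\subset\R^m$ be non-overlapping unit cubes whose union is both a tile and spectral. Let $P_1,\dots,P_n\subset\R^{d-m}$ be unit cubes with a common tiling set $T$. Then $\bigcup_kK_k\times P_k$ is both a tile and spectral.
\end{lemma}

\begin{proof}
If $T_0$ is a tiling set of $\bigcup K_k$, then $T_0\times T$ is a tiling set of $\bigcup K_k\times P_k$. By (F1), $T$ is a spectrum of every fibre $P_k$. Let $\La_0$ be a spectrum of $\bigcup K_k$. Expanding a function first in each fibre and then in the base shows that $\La_0\times T$ is a spectrum of $\bigcup K_k\times P_k$.
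\end{proof}

\section{Unions of three translates of the unit cube}\label{S3}

In Sections \ref{S3}--\ref{S5} we have $A=\{0,a,b\}$ and $\Om=A+Q_d$. Define
\[
\phi:\Z^2\to\R^d,\quad\phi(k,\ell)=ka+\ell b,\qquad\qquad\chi:\Z^2\to\Z/3\Z,\quad\chi(k,\ell)=k-\ell .
\]
We call $\chi(v)$ the \textbf{colour} of $v$, and put $L=\ker\chi$. The coordinates of $\phi$ are denoted by $\phi_i$. Condition \eqref{K} says that $\phi(v)\in\cL$ for $v\notin L$. Condition \eqref{I} says that some $\phi_i$ is integer-valued and not identically zero.

\subsection{Necessary conditions for weak tiling.} We first apply the propagation argument of \cite[Lemma~5.3]{CFKL} to the masses of boxes.

\begin{lemma}\label{lem-prop}
Let $\nu\ge0$ be locally finite with $\one_\Om*\nu=1$ a.e., and let $Z$ be a box with $\nu(Z)\ge1$. Then $\nu(Z+\phi(v))$ equals $1$ for $v\in L$ and $0$ for $v\notin L$.
\end{lemma}

\begin{proof}
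Put $s(v)=\nu(Z+\phi(v))\ge0$. Applying \eqref{eq-box} to $\rho=\nu*\delta_A$ gives
\[
s(v)+s(v-(1,0))+s(v-(0,1))=1\qquad(v\in\Z^2).
\]
In particular $s(0)=1$. If $s(v)=1$, then $s$ vanishes at the six neighbours $v\pm(1,0)$, $v\pm(0,1)$, $v\pm(1,-1)$. The equations at $v+(1,1)$, $v+(-1,1)$ and $v+(1,-1)$ then show that $s=1$ at $v+(1,1)$, $v+(-2,1)$ and $v+(1,-2)$. These three steps sum to zero and generate $L$, so $s=1$ on $L$. Every point outside $L$ is a neighbour of a point of $L$.
\end{proof}

For $x\in\R^d$ define
\[
\Sigma(x)=\{v\in\Z^2:\ x-\phi(v)\notin\cL\}.
\]

\begin{proposition}\label{prop-nec}
If $\Om$ is a weak tile, then \eqref{K} holds, and every box contains a point $x$ such that all elements of $\Sigma(x)$ have the same colour.
\end{proposition}

\begin{proof}
Let $\nu$ be a weak tiling measure, $y\in\supp\nu$ and $v\in\Sigma(y)$. Take a box $Z$ with $y$ and $\phi(v)$ in its interior. Then $\nu(Z)>0$, and $\nu(Z-\phi(v))\ge\nu(\{0\})=1$. Lemma~\ref{lem-prop} gives $v\in L$. Thus $\Sigma(y)\subset L$, and the case $y=0$ is \eqref{K}.

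By \eqref{eq-box}, every box contains a point $x$ of $\supp(\nu*\delta_A)=\supp\nu+A$. Write $x=y+\phi(u)$ with $y\in\supp\nu$. Then $\Sigma(x)=\Sigma(y)+u\subset L+u$.
\end{proof}

\subsection{A sufficient condition for tiling and spectrality.}

\begin{proposition}\label{prop-suf}
If \eqref{K} and \eqref{I} hold, then $\Om$ is both a tile and spectral.
\end{proposition}

\begin{proof}
We may assume that $\phi_1(\Z^2)=m\Z$ with $m$ a positive integer. Choose a basis $v,w$ of $\Z^2$ with $\phi_1(v)=0$ and $\phi_1(w)=m$.

If $v\in L$, put $r=1$, $N=m$, $\psi(x)=x_1$ and $\cJ=\Z$.

If $v\notin L$, then by \eqref{K} we may assume that $N=\phi_2(v)$ is a positive integer, after permuting coordinates and changing the sign of $v$. Adding a multiple of $v$ to $w$, we may also assume that $w\in L$. Put
\[
r=2,\qquad\psi(x)=x_2-\frac{\phi_2(w)}m\,x_1,\qquad\cJ=\{x\in\R^2:x_1\in\Z,\ \psi(x)\in\Z\}.
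\]

In both cases $\cJ$ is a lattice tiling set of $Q_r$. Evaluating at $v$ and $w$ shows that $\psi\circ\phi/N$ is integer-valued and congruent to $\pm\chi$ modulo $3$. So the projection $A'$ of $A$ to the first $r$ coordinates lies in $\cJ$, and $\psi(A')/N$ is a complete residue system modulo $3$. Consequently
\[
\bigl\{x\in\cJ:\ \psi(x)\in\{0,\dots,N-1\}+3N\Z\bigr\}
\]
is a tiling set of $A'+Q_r$.

Write $\psi(x)=\tau\cdot x$. The dual lattice $\cJ^*$ is a spectrum of $Q_r$, and the three vectors $(\e(j\psi(\alpha)/3N))_{\alpha\in A'}$, $j=0,1,2$, are orthogonal. Hence $\cJ^*+\{0,1,2\}\tau/3N$ is a spectrum of $A'+Q_r$. Now apply Lemma~\ref{lem-lift} with $T=\Z^{d-r}$.
\end{proof}

\section{Weak tilings by three cubes in dimension at most four}\label{S4}

When \eqref{I} fails, we shall construct a box that violates Proposition~\ref{prop-nec}. The construction reduces to a statement about $\Z^2$.

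For $1\le i\le4$ let $M_i\subset\Z^2$ be a subgroup of prime index $p_i$, and let $u_i\in M_i\setminus p_i\Z^2$. A finite set $F\subset\Z^2$ is \textbf{$i$-admissible} if any two of its points that are congruent modulo $M_i$ differ by a rational multiple of $u_i$. Given sets $F_1,\dots,F_4$ and a coset $Y_i$ of each $M_i$, we say that $v\in\Z^2$ \textbf{survives} if, for every $i$, either $v\in F_i$ or $v\notin Y_i$.

\begin{lemma}\label{lem-comb}
Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M_1,M_2,M_3$ are the three subgroups of index $2$.
\item $M_1,M_2,M_3$ are the three subgroups of index $3$ other than $L$, and $p_4\ne3$.
\end{enumerate}
Then there are $i$-admissible sets $F_i$ such that, for every choice of the cosets $Y_i$, two points of different colours survive.
\end{lemma}

\begin{proof}
Write $p=p_4$, and fix $w_i\notin M_i$. Then $u_i,w_i$ is a basis modulo $p_i$.

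\smallskip
\noindent\emph{Case 1: \textup{(a)} holds and $p$ is odd.} Choose $q\notin L\cup M_4$. The points $q,2q,3q$ are pairwise incongruent both modulo $L$ and modulo $M_4$. Put $F_4=\varnothing$ and
\[
F_i=iq+3p\,\{0,\,u_i,\,w_i,\,u_i+w_i\}\qquad(i=1,2,3).
\]
For $i\le3$ the set $F_i$ is $i$-admissible and meets every coset of $2\Z^2$. The two cosets $Y_j$ with $j\le3$, $j\ne i$, miss a coset of $2\Z^2$; let $v_i$ be the point of $F_i$ in it. Since $v_i\equiv iq\pmod{3p\Z^2}$, the points $v_1,v_2,v_3$ have different colours, and at most one of them lies in $Y_4$. The other two survive.

\smallskip
\noindent\emph{Case 2: \textup{(b)} holds.} Choose $q\notin M_4$. Put $F_3=F_4=\varnothing$ and
\[
F_i=iq+p\,\{ku_i+\ell w_i:\ 0\le k,\ell\le2\}\qquad(i=1,2).
\]
These two sets are admissible and meet every coset of $3\Z^2$. They lie in different cosets of $M_4$, so one of them, $F_i$, is disjoint from $Y_4$. The two cosets $Y_j$ with $j\le3$, $j\ne i$, miss four cosets of $3\Z^2$, and the four points of $F_i$ in these survive. They do not all have one colour, because a colour consists of only three cosets of $3\Z^2$.

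\smallskip
\noindent\emph{Case 3: \textup{(a)} holds and $p=2$.} After renumbering, $M_4=M_3$. Choose $q_1,q_2$ in different cosets of $M_3$, with $\chi(q_j)=j$. For $j=1,2$ put
\[
u_{3j}=3\det(u_j,u_4)\,u_3,\qquad u_{4j}=3\det(u_j,u_3)\,u_4 .
\]
The determinants are odd, so these vectors lie in $M_3\setminus2\Z^2$, and hence outside $M_j$. Moreover $\det(u_j,u_{3j}-u_{4j})=0$. It follows that the sets
\begin{align*}
F_j&=q_j+\{0,u_{3j},u_{4j}\}+\{0,3u_j\}&&(j=1,2),\\
F_i&=\{q_1,\ q_1+u_{i1},\ q_2,\ q_2+u_{i2}\}&&(i=3,4)
\end{align*}
are admissible. For $j=1,2$, the set $F_j$ has colour $j$ and meets every coset of $2\Z^2$.

Let $G$ be the coset of $2\Z^2$ outside $Y_1\cup Y_2$, and let $Y$ be the coset of $M_3$ containing $G$. The other coset $Y'$ of $M_3$ consists of two cosets of $2\Z^2$, namely $G_1=Y_1\setminus Y_2$ and $G_2=Y_2\setminus Y_1$. There are three possibilities.

If $Y_3=Y_4=Y'$, all of $G$ survives, and $G$ contains every colour.

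If $Y_3=Y_4=Y$, the points of $F_1\cap G_1$ and $F_2\cap G_2$ survive, and they have colours $1$ and $2$.

Otherwise $Y_i=Y$ and $Y_{i'}=Y'$, where $\{i,i'\}=\{3,4\}$. Write $\{j,j'\}=\{1,2\}$ with $q_j\in Y$ and $q_{j'}\in Y'$. One of $q_j$, $q_j+u_{ij}$ lies in $G$. It belongs to $F_i$ and lies outside $Y_1$, $Y_2$ and $Y_{i'}$, so it survives. One of $q_{j'}$, $q_{j'}+u_{i'j'}$ lies in $G_{j'}$. It belongs to $F_{j'}\cap F_{i'}$ and lies outside $Y_j$ and $Y_i$, so it survives too. The two colours are $j$ and $j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-four}]
Proposition~\ref{prop-suf} shows that (4) implies (2) and (3), and each of these implies (1). Let $\Om$ be a weak tile. Then \eqref{K} holds by Proposition~\ref{prop-nec}. Suppose that \eqref{I} fails. Replacing $\Om$ by $\Om\times Q_{4-d}$, we may assume that $d=4$.

If $\phi_i\ne0$, then $\phi_i^{-1}(\Z)$ is a proper subgroup of $\Z^2$, so it lies in a subgroup $M_i$ of prime index $p_i$. If $\phi_i=0$, let $M_i$ be any subgroup of prime index. Next choose $u_i\in M_i\setminus p_i\Z^2$ such that
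\begin{equation}\label{eq-u}
\phi_i(u_i)\text{ is zero or irrational.}
\end{equation}
To see that this is possible, suppose first that $\phi_i\neq0$ takes only rational values; then a generator of $\ker\phi_i$ will do. If $\phi_i$ takes an irrational value, its rational values occur on a single line, and $M_i\setminus p_i\Z^2$ is not contained in a line. If $\phi_i=0$, any choice works.

By \eqref{K} we have $\Z^2=L\cup M_1\cup\dots\cup M_4$. By the Chinese remainder theorem, there is a prime $p$ such that the members of index $p$ of this family already cover $\Z^2$. This requires all $p+1$ subgroups of index $p$, so $p\le3$. After renumbering, $M_1,M_2,M_3$ are the subgroups of index $2$, or the subgroups of index $3$ other than $L$.

In the second case $p_4\ne3$. For otherwise, choose $i\le3$ with $M_i\ne M_4$. Then $u_i$ lies neither in $L$ nor in any $M_j$ with $j\ne i$. Together with \eqref{eq-u} this gives $\phi(u_i)\notin\cL$, contrary to \eqref{K}.

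So Lemma~\ref{lem-comb} applies and provides sets $F_i$. By admissibility and \eqref{eq-u}, no difference of two points of $\phi_i(F_i)$ is in $\Z^*$. Choose a transversal $Z_i\supset\phi_i(F_i)$, with $0\in Z_i$ if $\phi_i=0$. Let $x$ be any point of the box $Z_1\times\dots\times Z_4$. The set
\[
\{v\in\Z^2:\ x_i-\phi_i(v)\in\Z^*\}
\]
is disjoint from $F_i$ and is contained in some coset $Y_i$ of $M_i$. Every point that survives for these cosets belongs to $\Sigma(x)$. Hence $\Sigma(x)$ contains two colours for every $x$ in the box, which contradicts Proposition~\ref{prop-nec}.
\end{proof}

\section{Three parallel cubes in higher dimensions}\label{S5}

\subsection{A necessary condition for tiling and for spectrality.} Condition \eqref{K} does not constrain $\phi(v)$ directly for $v\in L$. Tiling and spectrality do.

\begin{proposition}\label{prop-strong}
Let $\Om$ be a tile or a spectral set, and let $v\in L$ satisfy $\phi(v)\notin\cL$. Then for every $w\notin L$ there is an index $i$ with $\phi_i(v)=0$ and $\phi_i(w)\in\Z^*$.
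\end{proposition}

\begin{proof}
Put $g=\phi(v)$ and $N=\{i:g_i\ne0\}$, so that $g_i\notin\Z$ for $i\in N$.

\smallskip
\noindent\emph{Spectral sets.} Lemma~\ref{lem-split}, with $\alpha_2=a$ and $\alpha_3=b$, gives a tiling set $\La_1$ of $Q_d$ such that
\[
\e(\phi(u)\cdot\la)=\omega^{\chi(u)}\qquad(u\in\Z^2,\ \la\in\La_1\setminus\cL).
\]
By Lemma~\ref{lem-phase} applied to $g$, we have $\la_i=0$ for $i\in N$ and $\la\in\La_1\setminus\cL$. Let $g'$ be obtained from $\phi(w)$ by replacing the coordinates in $N$ by $0$. Then $\e(g'\cdot\la)=\omega^{\chi(w)}\ne1$ on $\La_1\setminus\cL$. A second application of Lemma~\ref{lem-phase} shows that $g'\in\cL$, which is the assertion.

\smallskip
\noindent\emph{Tiles.} Let $T\ni0$ be a tiling set of $\Om$ and $\nu=\delta_T$. For any box $Z$, one of $Z$, $Z-a$, $Z-b$ has $\nu$-mass $1$. Lemma~\ref{lem-prop} therefore gives
\begin{equation}\label{eq-period}
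\nu(Z+g)=\nu(Z)\quad\text{for every box }Z.
\end{equation}
We claim that $\nu(Z)$ does not depend on the factors $Z_i$ with $i\in N$.

A \emph{dipole} is a function $\one_{\{s\}}-\one_{\{s'\}}$ on $\R$ with $s-s'\in\Z^*$. For $S\subset N$, an \emph{$S$-function} is a product $h(x)=\prod_ih_i(x_i)$ in which $h_i$ is a dipole for $i\in S$ and the indicator of a transversal for $i\notin S$. A dipole is the difference of the indicators of two transversals. So by \eqref{eq-period}, $\int h\,d\nu$ is unchanged when $h$ is translated by $g$.

Conversely, on any finite union of cosets of $\Z$, the difference of the indicators of two transversals is a sum of dipoles. As $T$ is locally finite, this has the following consequence: if changing the transversal in a coordinate $i\in N\setminus S$ changes $\int h\,d\nu$, then some $(S\cup\{i\})$-function has non-zero integral.

Suppose that the claim is false. Then there is a non-empty $S\subset N$ and an $S$-function $h$ with $\int h\,d\nu\ne0$. Choose $S$ maximal. Let $h'$ be obtained from $h$ by translating $h_i$ by $g_i$ for $i\in S$ only. It differs from $h(\cdot-g)$ only in the transversals of the coordinates in $N\setminus S$. By maximality,
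\[
\int h'\,d\nu=\int h\,d\nu\ne0 .
\]
On the other hand, $T+A$ is a tiling set of $Q_d$, so $\sum_{t\in T+A}h'(t)=0$ by Lemma~\ref{lem-product}. Hence there are $t\in T$ with $h(t)\ne0$ and $t'\in T+\{a,b\}$ with $h'(t')\ne0$. For $i\in S$ we have $t_i'-t_i\in g_i+\Z$, which is not an integer. For $i\notin S$ the numbers $t_i,t_i'$ lie in one transversal. Thus $t\ne t'$ and $t'-t\notin\cL$, contrary to Keller's theorem. The claim follows.

Now suppose that $\phi_i(w)\notin\Z^*$ for all $i\notin N$. Then there are boxes $Z\ni0$ and $Z'\ni\phi(w)$ with $Z_i=Z_i'$ for all $i\notin N$. Lemma~\ref{lem-prop} gives $\nu(Z)=1$ and $\nu(Z')=0$, which contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-all}]
By Proposition~\ref{prop-suf}, (4) implies (2) and (3). Let $\Om$ be a tile or spectral. It is a weak tile, so \eqref{K} holds. It remains to derive \eqref{I} when $\phi(v)\notin\cL$ for some $v\ne0$. By \eqref{K}, $v\in L$. Choose a basis $v_0,w_0$ of $\Z^2$ such that $v$ is a multiple of $v_0$. The conclusion of Proposition~\ref{prop-strong} is impossible for $w=v_0$, so $v_0\in L$, and therefore $w_0\notin L$. The proposition now gives $i$ with $\phi_i(v_0)=0$ and $\phi_i(w_0)\in\Z^*$. This is \eqref{I}.
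\end{proof}

\subsection{A lonely weak tile in $\R^5$.} In the construction below, the position of a cube in the last coordinate is chosen according to its first four coordinates. This adaptive choice was suggested by the local discrimination of orthogonal quantum states \cite{WSHV}.

\begin{proof}[Proof of Theorem~\ref{th-lonely}]
Each of $a$, $b$, $a-b$ has a coordinate $\pm1$, so the cubes do not overlap. Condition \eqref{I} fails, and
\[
a+b=(\tfrac32,\tfrac32,-\tfrac32,-\tfrac32,0,\dots,0)\notin\cL .
\]
By Theorem~\ref{th-all}, $\Om$ is neither a tile nor spectral.

It suffices to find a weak tiling measure for $d=5$, since its product with $\delta_{\Z^{d-5}}$ serves for larger $d$. We work on the torus $(\R/3\Z)^5$. For $s\in\Z/2\Z$ and $j\in\Z/3\Z$, let $\langle s,j\rangle$ be the element $y\in\frac12\Z/3\Z$ with $2y\equiv s\pmod2$ and $2y\equiv j\pmod3$. We call $s$ its parity. For fixed $s$, the three arcs $\langle s,j\rangle+(0,1)$ tile $\R/3\Z$. The twelve points
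\[
\gamma(s,t,j)=\bigl(\langle s,j\rangle,\langle s,j\rangle,\langle t,j\rangle,\langle t,j\rangle,\langle s+t,j\rangle\bigr)
\]
form a group $\Gamma$, on which the label $j=j(\gamma)$ is a homomorphism. We have $a=\gamma(1,0,1)$ and $b=\gamma(0,1,2)$.

\smallskip
\noindent\emph{Step 1: a partition of the torus.} For $r\in(\Z/3\Z)^4$ let
\[
B_r=\bigl(\langle0,r_1\rangle,\langle1,r_2\rangle,\langle0,r_3\rangle,\langle1,r_4\rangle\bigr)+Q_4 .
\]
These $81$ cubes tile $(\R/3\Z)^4$. Taking $s,t\in\{0,1\}$, we say that $\gamma(s,t,j)$ \emph{fits} $r$ if $r_{1+s}=r_{3+t}=j$. We distribute each column $B_r\times\R/3\Z$ among three sets $U_0,U_1,U_2$ as follows.

If all elements that fit $r$ have the same label $j$, the whole column goes to $U_j$. If no element fits $r$, it goes to $U_0$.

Otherwise two elements with different labels fit $r$. They must differ in both $s$ and $t$, and then no further element fits $r$. The two elements have the same value $\varepsilon$ of $s+t$ modulo $2$. For each $j$, the cube $B_r\times(\langle\varepsilon,j\rangle+(0,1))$ goes to $U_j$.

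\smallskip
\noindent\emph{Step 2: for each $\gamma=\gamma(s,t,j)$ there is a set $T_\gamma\ni\gamma$ such that the cubes $T_\gamma+Q_5$ tile $U_j$.} The set $U_j$ consists of whole columns and single cubes. Cut each whole column into three cubes whose last coordinate has parity $s+t$. By Step~1, the resulting tiling of $U_j$ contains the cube $B_r\times(\langle s+t,j\rangle+(0,1))$ for each of the nine $r$ that $\gamma$ fits. The union of these nine cubes is a product of three arcs and two full circles. The arcs are those of $\gamma+Q_5$ in the coordinates $1+s$, $3+t$ and $5$. We retile this union by nine cubes, one of which is $\gamma+Q_5$.

\smallskip
\noindent\emph{Step 3: averaging.} Put $\nu=\frac1{12}\sum_{\gamma\in\Gamma}\delta_{T_\gamma-\gamma}$. Then $\nu(\{0\})=1$. Since $j(A)=\Z/3\Z$, for a.e.\ $x$ we have
\[
(\one_\Om*\nu)(x)=\frac1{12}\sum_{\alpha\in A}\sum_{\gamma\in\Gamma}\one_{U_{j(\gamma)}}(x+\gamma-\alpha)
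=\frac1{12}\sum_{\gamma\in\Gamma}\sum_{\alpha\in A}\one_{U_{j(\gamma)+j(\alpha)}}(x+\gamma)=1 .
\]
The $3\Z^5$-periodic extension of $\nu$ is a weak tiling measure for $\Om$.
\end{proof}

\section{Fuglede's conjecture for non-parallel cubes}\label{S6}

Let $\Om=C_1\cup\dots\cup C_n$ with $n\in\{2,3\}$, and let $z_k=\widehat\one_{C_k}$. A direction of $C_k$ is \textbf{private} if it is a direction of no other cube. Let $V_k$ be the span of the private directions of $C_k$, and let $W$ be the span of the directions common to all the cubes. If $n=2$, then $V_1=V_2=W^\perp$.

If $n=3$, let $E_{jk}$ be the span of the directions that belong to $C_j$ and $C_k$ but not to the third cube, and put $W_{jk}=W\oplus E_{jk}$. The spaces $W,E_{12},E_{13},E_{23}$ are mutually orthogonal, because any two of them are spanned by disjoint sets of directions of a single cube. Hence, for $\{j,k,l\}=\{1,2,3\}$,
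\begin{equation}\label{eq-spaces}
V_j^\perp=W\oplus E_{jk}\oplus E_{jl},\qquad V_j^\perp\cap V_k^\perp=W_{jk},\qquad E_{jk}\subset V_l .
\end{equation}

\subsection{Sections of tilings.} Let $X$ be spanned by directions common to $C_1$ and some of the other cubes. With respect to $\R^d=X\oplus X^\perp$, each of these cubes has the form $C_k=(K+\alpha_k)\times P_k$. Here $K\subset X$ and $P_k\subset X^\perp$ are unit cubes, $\alpha_k\in X$ and $\alpha_1=0$. For $T\subset\R^d$ and $p\in X$, let $T_p$ be the multiset of those $t'$ for which $(t,t')\in T$ and $p\in K+t$. Then
\begin{equation}\label{eq-slice}
(\one_{C_k}*\delta_T)(p+\alpha_k,y)=\sum_{t'\in T_p}\one_{P_k}(y-t').
\end{equation}
In particular, if these cubes $C_k$ have a common tiling set, then so do the $P_k$.

\begin{lemma}\label{lem-twin}
Let $T$ be a tiling set of a unit cube $P\subset\R^m$, where $1\le m\le7$. Then some direction of $P$ is a direction of every unit cube $P'$ whose translates by $T$ do not overlap.
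\end{lemma}

\begin{proof}
By (F3), $T-T$ contains a direction $\sigma$ of $P$. Since $P'$ and $P'+\sigma$ do not overlap, $|\sigma\cdot\sigma'|\ge1$ for some direction $\sigma'$ of $P'$. Both are unit vectors, so $\sigma=\pm\sigma'$.
\end{proof}

\begin{lemma}\label{lem-inv}
If $T$ is a tiling set of $\Om$, then $f_k=\one_{C_k}*\delta_T$ is invariant, up to null sets, under translations by $V_k$.
\end{lemma}

\begin{proof}
In the sense of distributions, $\nabla f_k=\sum_\sigma(\partial_\sigma f_k)\,\sigma$, where $\sigma$ runs over the directions of $C_k$. Each $\partial_\sigma f_k$ is a locally finite signed sum of surface measures on facets orthogonal to $\sigma$. Measures of this kind belonging to different directions are mutually singular. Since $\sum_k\nabla f_k=0$, we get $\partial_\sigma f_k=0$ for every private direction $\sigma$ of $C_k$.
\end{proof}

\subsection{Spectra of non-parallel cubes.} The first step of the next proof is the weak limit argument of Greenfeld and Lev \cite{GL17,GL20}, used as in \cite[Proposition~3.3]{CFKL}.

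\begin{proposition}\label{prop-spec}
If $\Om$ is spectral, then it has a spectrum $\La\ni0$ such that $z_k(\xi)=0$ for all $k$ and all $\xi\in(\La-\La)\setminus W$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\sigma$ be a private direction of $C_k$ and let $\La$ be a spectrum. By (F2) there are integers $k_1<k_2<\cdots$ such that $\La-k_j\sigma$ converges weakly to a spectrum $\La'$. Let $\xi\in\La'-\La'$. There are $\xi_j\in\La-\La$ with $\xi_j-m_j\sigma\to\xi$, where $m_j=k_{2j}-k_j\to\infty$.

For $l\ne k$, the vector $\sigma$ has non-zero inner product with at least two directions of $C_l$. Hence $z_l(\xi_j)=O(m_j^{-2})$. Since $\widehat\one_\Om(\xi_j)=0$ for large $j$, it follows that $(\xi_j\cdot\sigma)z_k(\xi_j)\to0$. The function $\eta\mapsto|(\eta\cdot\sigma)z_k(\eta)|$ is continuous and has period $\sigma$. Therefore
\[
(\xi\cdot\sigma)\,z_k(\xi)=0\qquad(\xi\in\La'-\La').
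\]
This property passes to weak limits of translates of $\La'$. Repeating the argument for all private directions of all the cubes, we obtain a spectrum $\La$ such that
\begin{equation}\label{eq-perp}
\xi\in\La-\La,\quad z_k(\xi)\ne0\quad\Longrightarrow\quad\xi\in V_k^\perp .
\end{equation}
We may translate $\La$ freely. For $n=2$ the proof is complete.

\smallskip
\noindent\emph{Step 2.} Let $n=3$, and suppose that the conclusion fails for $\La$. After renumbering the cubes and translating $\La$, we have $0\in\La$ and $z_1(\la)\ne0$ for some $\la\in\La\setminus W$.

Call a non-zero $\xi\in\La-\La$ an \emph{edge} if $z_1(\xi)\ne0$. At an edge we have $z_1+z_2+z_3=0$. By \eqref{eq-spaces} and \eqref{eq-perp}, every edge therefore lies in $W_{12}$ or in $W_{13}$. On $W_{12}$ we have $z_2=\kappa z_1$, where $\kappa$ is the character determined by the difference of the centres of $C_1$ and $C_2$. At an edge in $W_{12}\setminus W$ we have $z_3=0$, so $\kappa=-1$. At an edge in $W$ the three numbers $z_k$ have equal moduli, so $\kappa=\omega^{\pm1}$.

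Split the edges that belong to $\La$ into three sets: the set $D$ of those outside $W$, and the sets $D_\pm$ of those in $W$ with $\kappa=\omega^{\pm1}$. We show that $D\cup D_+$ and $D\cup D_-$ are orthogonal on $C_1$, that is, no difference within either set is an edge.

A difference of two points of $D_+$, or of $D_-$, lies in $W$ and has $\kappa=1$, so it is not an edge. Now let $\la\in D$ and $\la'\in D\cup D_+\cup D_-$, and suppose that $\la-\la'$ is an edge. By the symmetry between $C_2$ and $C_3$ we may assume that $\la\in W_{12}$. Then $\la'\in W_{12}$, since otherwise $\la-\la'$ would have non-zero components in both $E_{12}$ and $E_{13}$. Hence $-1=\kappa(\la)=\kappa(\la')\kappa(\la-\la')$ is a product of two numbers from $\{-1,\omega,\omega^2\}$. This is impossible.

Let $s,s_+,s_-$ be the sums of $|z_1|^2$ over $D,D_+,D_-$. Bessel's inequality gives $s+s_\pm\le1$, while \eqref{eq-parseval} at $x=0$ gives $1+s+s_++s_-=3$. Hence $s=0$, although $D\ne\varnothing$. This contradiction completes the proof.
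\end{proof}

\subsection{Proofs of the main theorems.} Write $C_k=(K+\alpha_k)\times P_k$ with respect to $W\oplus W^\perp$. The spectrum in Proposition~\ref{prop-spec} satisfies \eqref{eq-phases} with these $\alpha_k$: the identity always holds on $W$, and both sides vanish at the other points of $\La-\La$. So Lemma~\ref{lem-split} applies whenever $\Om$ is spectral.

\begin{proof}[Proof of Theorem~\ref{th-two}]
Here $W=\R^m\times\{0\}$ and $\alpha_2=(a,0)$.

\smallskip
\noindent(3)$\Rightarrow$(1),(2). If some coordinate of $a$ is in $\Z^*$, then $\{0,a\}+Q_m$ is both a tile and spectral \cite[Theorem~1.4]{CFKL}. Apply Lemma~\ref{lem-lift}.

\smallskip
\noindent(2)$\Rightarrow$(3). Lemma~\ref{lem-split} gives a common tiling set $\La_1$ of the two cubes with $\e(\alpha_2\cdot\la)=-1$ on $\La_1\setminus\cL$. By Lemma~\ref{lem-phase}, $\alpha_2\in\cL$. By \eqref{eq-slice}, $Q_{d-m}$ and $P$ have a common tiling set.

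\smallskip
\noindent(1)$\Rightarrow$(3). Let $T$ be a tiling set of $\Om$, and use \eqref{eq-slice} with $X=W$. By Lemma~\ref{lem-inv}, for a.e.\ $p$ and for $k=1,2$, the right-hand side is a.e.\ constant in $y$. The constant is $1$ if $T_p\ne\varnothing$, and $0$ otherwise. So some $T_p$ is a common tiling set of $Q_{d-m}$ and $P$, and $f_2=f_1(\cdot-\alpha_2)$ a.e. Hence
\[
\one_{Q_d}*(\delta_T+\delta_{T+\alpha_2})=f_1+f_2=1\quad\text{a.e.}
\]
By \eqref{eq-box}, no box contains both $t$ and $t+\alpha_2$ for $t\in T$. Thus $\alpha_2\in\cL$.

\smallskip
Finally, (3) requires $m\ge1$. If $d\le8$ and $m<d$, then $1\le d-m\le7$, and Lemma~\ref{lem-twin} gives a common direction of $Q_{d-m}$ and $P$. This contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-parallel}]
Suppose that the cubes are not all parallel, so that $W^\perp\ne\{0\}$.

If $\Om$ is spectral, then Lemma~\ref{lem-split} and \eqref{eq-slice} show that $P_1,P_2,P_3\subset W^\perp$ have a common tiling set. By Lemma~\ref{lem-twin} they have a common direction, contrary to the definition of $W$.

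Now let $T$ be a tiling set of $\Om$. Number the cubes so that $C_1$ is parallel to neither $C_2$ nor $C_3$. Use coordinates $(p,u,v,y)$ in $W\oplus E_{12}\oplus E_{13}\oplus V_1$. By Lemma~\ref{lem-inv} and \eqref{eq-spaces}, $f_1$ does not depend on $y$, $f_2$ does not depend on $v$, and $f_3$ does not depend on $u$. Since $f_1=1-f_2-f_3$, for a.e.\ $p$ we can write
\[
f_1(p,u,v,y)=g_p(u)+h_p(v)\quad\text{a.e.}
\]
As $f_1$ takes only the values $0$ and $1$, one of $g_p$, $h_p$ is a.e.\ constant. Interchanging $C_2$ and $C_3$ if necessary, we find a set of points $q=(p,u)\in W_{12}$, of positive measure in $W_{12}$, for which $f_1(q,\cdot)=1$ a.e.\ on $W_{12}^\perp$.

Apply \eqref{eq-slice} with $X=W_{12}$, and let $P_1',P_2'$ be the factors of $C_1,C_2$ in $W_{12}^\perp\ne\{0\}$. For almost every such $q$, the set $T_q$ is a tiling set of $P_1'$. The translates of $P_2'$ by $T_q$ do not overlap, because $f_2\le1$. By Lemma~\ref{lem-twin}, $P_1'$ and $P_2'$ have a common direction, contrary to the definition of $W_{12}$.
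\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
The case $n=2$ is contained in Theorem~\ref{th-two}. Let $n=3$ and $d\le4$, and suppose that $\Om$ has one of the two properties. By Theorem~\ref{th-parallel} the cubes are parallel, so after a rigid motion $\Om=\{0,a,b\}+Q_d$. Theorem~\ref{th-four} gives the other property.
\end{proof}

\noindent\textbf{Disclosure of AI use.} This paper was written by an AI system. The only computer-assisted ingredient is the cited result \cite{BHMN}, which is not needed for Theorems~\ref{th-main}--\ref{th-all}.

\end{document}
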